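\documentclass[11pt]{article}

\usepackage[top=1.5in, bottom=1.5in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Rat}{\mathrm{Rat}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A short proof that equality is decidable for rational subsets of the monogenic free inverse monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Silva's theorem that inclusion and equality are decidable for rational subsets of the monogenic free inverse monoid $F$. The proof also shows that both problems are coNP-complete. We then derive brief proofs of two further theorems of Silva: recognizability is decidable for rational subsets of $F$, and rational submonoids of $F$ are finitely generated.
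\end{abstract}

\section{Introduction}

Free inverse monoids have a geometric description, due to Munn and Scheiblich \cite{Mun,Sch}: their elements are finite trees with two distinguished vertices. In the monogenic free inverse monoid $F$, first described by Gluskin \cite{Glu}, these trees are intervals of integers. The two distinguished vertices divide the interval into three segments, so an element of $F$ amounts to three lengths and a sign.

This settles the word problem, but it does not tell us how to compare two rational subsets. The difficulty is that a word representing a given element may run back and forth along the interval any number of times. Silva \cite{Sil} proved that inclusion and equality are nevertheless decidable. His main tool is a {\em cut and paste lemma}, which says that membership in a rational subset is ultimately periodic in each of the three lengths. He proves it by inserting and deleting loops in a successful path of an automaton, while controlling all the excursions of that path. The argument has three cases, according to the image of the subset in $\Z$, and these split again according to the segment being changed.

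We prove the lemma with no case analysis and without modifying any path. To each vertex of the interval we attach the binary relation on states induced by the closed walks at that vertex. Two facts then suffice: an ascending chain of relations on a finite set stabilizes, and the powers of a relation are ultimately periodic. The first makes the attached relation constant away from the ends of the interval. The second allows us to change the length of a long segment.

The ingredients come from the theory of two-way automata. Summarizing excursions by relations on states goes back to Shepherdson \cite{She}, and was given algebraic form by Birget \cite{Bir}. Lemma \ref{closed} below is a version of the quadratic bound on U-turns over a unary alphabet, found in Geffert \cite{Gef} and in Mereghetti and Pighizzini \cite{MP}. P\'ecuchet \cite{Pec} connected two-way automata with free inverse monoids. Dicky and Janin \cite{DJ} related them to rational expressions and monadic second-order logic over overlapping tiles, and Janin \cite{Jan} studied that logic on birooted trees. This body of work offers another route to Silva's theorem: encode intervals as words, and invoke the conversion of two-way automata, or of formulas, into one-way automata. Our argument needs neither an encoding nor a conversion theorem. It assumes only the solution of the word problem for $F$.

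Section 2 fixes notation. The whole proof of the main theorem consists of the three lemmas of Section 3 and one paragraph of Section 4. In Section 4 we also read off coNP-completeness, which we have not found in the literature. Sections 5 and 6 are applications, giving short proofs of the theorems of \cite{Sil} on recognizable subsets and on rational submonoids. Section 7 lists two questions.

\section{Preliminaries}

Maps are written on the right, and $\N$ contains $0$. Let $A = \{a,a\inv\}$, and let $\theta: A^* \to F$ be the canonical homomorphism.

\subsection{Rational subsets}

An {\em automaton} $\A = (Q,I,T,E)$ has a finite nonempty set $Q$ of states, sets $I,T \subseteq Q$ of initial and terminal states, and a set $E \subseteq Q \times A \times Q$ of edges. Its language $L(\A)$ consists of the labels of the paths from $I$ to $T$. The {\em rational subsets} of $F$ are the sets $L(\A)\theta$, and they form the family $\Rat(F)$. In decision problems they are given by automata.

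Given $\A$ and $X \subseteq A^*$, consider the binary relation
$$X\mu = \{ (q,q') \in Q \times Q \mid \text{some path from $q$ to $q'$ has its label in $X$} \}.$$
The map $\mu$ takes union to union, product to composition, and star to reflexive transitive closure. For every $u \in F$,
\begin{equation}
\label{member}
u \in L(\A)\theta \quad\text{if and only if}\quad u\theta\inv\mu \text{ meets } I \times T.
\end{equation}

\subsection{The monogenic free inverse monoid}

Let $w\pi$ be the exponent sum of $w \in A^*$. Let $w\lambda$ and $w\rho$ be the least and the greatest value of $\pi$ on the prefixes of $w$, including $1$ and $w$.

\begin{Theorem}[\cite{Glu,Mun}]
\label{munn}
Two words of $A^*$ represent the same element of $F$ if and only if each of $\lambda$, $\pi$, $\rho$ takes the same value on both.
\end{Theorem}

Thus $\lambda,\pi,\rho$ are defined on $F$. The {\em Munn tree} $\MT(u)$ of $u \in F$ is the graph whose vertices are the integers from $u\lambda$ to $u\rho$, where the step from $x$ to $x+1$ is labelled $a$ and the step back is labelled $a\inv$. We count such a pair of steps as one edge, and write $\|u\| = u\rho - u\lambda$ for the number of edges. Theorem \ref{munn} says that a word represents $u$ exactly when it labels a walk in $\MT(u)$ from $0$ to $u\pi$ which visits both ends.

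We call $u\lambda$, $0$, $u\pi$ and $u\rho$ the {\em marked} vertices; some of them may coincide. They divide $\MT(u)$ into a left, a middle and a right {\em segment}, the middle one joining $0$ and $u\pi$. The three lengths may be any natural numbers, and together with the sign of $u\pi$ they determine $u$. To {\em lengthen} or {\em shorten} a segment is to change its length, keeping the other two lengths and the sign.

\section{Cut and paste}

In this section we fix an automaton $\A = (Q,I,T,E)$ and study how the relation $u\theta\inv\mu$ depends on $u$. Put $s = |Q|^2$.

We begin with closed walks. For $i,k \in \N$, let
$$C_{i,k} = \{ w \in A^* \mid w\pi = 0,\ w\lambda \geq -i,\ w\rho \leq k \}.$$

\begin{Lemma}
\label{closed}
The relation $C_{i,k}\mu$ is computable, and depends only on $\min\{i,s\}$ and $\min\{k,s\}$.
\end{Lemma}

\begin{proof}
Cutting a closed walk at its returns to $0$, we get
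$$C_{0,0} = \{1\}, \quad C_{i+1,0} = (a\inv C_{i,0}\,a)^*, \quad C_{0,k+1} = (a\,C_{0,k}\,a\inv)^*, \quad C_{i,k} = (C_{i,0} \cup C_{0,k})^*.$$
Applying $\mu$ gives recurrences which compute $C_{i,k}\mu$. Now $C_{0,0}\mu \subseteq C_{1,0}\mu \subseteq \cdots$ is a chain of subsets of a set with $s$ elements, so $C_{i,0}\mu = C_{i+1,0}\mu$ for some $i \leq s$. By the recurrence, the chain is constant from then on. The same holds for the chain of the $C_{0,k}\mu$, and the last formula completes the proof.
\end{proof}

For vertices $x,y$ of $\MT(u)$, let $P(x,y)$ be the set of labels of the walks from $x$ to $y$ in $\MT(u)$. The {\em weight} of $x$ is the relation
$$x\omega = P(x,x)\mu = C_{x-u\lambda,\,u\rho-x}\,\mu.$$
By Lemma \ref{closed}, it depends only on the distances from $x$ to the two ends, each truncated at $s$. In particular, all vertices at distance at least $s$ from both ends have the same weight $Z = C_{s,s}\mu$.

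\begin{Lemma}
\label{dec}
Let $u \in F$. Then
\begin{equation}
\label{ends}
u\theta\inv = P(0,u\lambda)\,P(u\lambda,u\rho)\,P(u\rho,u\pi) \;\cup\; P(0,u\rho)\,P(u\rho,u\lambda)\,P(u\lambda,u\pi).
\end{equation}
Moreover, if the geodesic $x = x_0, x_1, \ldots, x_d = y$ of $\MT(u)$ has label $c^d$, with $c \in A$, then
\begin{equation}
\label{geo}
P(x,y)\mu = x_0\omega\,(c\mu \cdot x_1\omega)\,(c\mu \cdot x_2\omega) \cdots (c\mu \cdot x_d\omega).
\end{equation}
Consequently, $u\theta\inv\mu$ is computable.
\end{Lemma}

\begin{proof}
A walk which visits both ends visits them in one order or the other, which gives (\ref{ends}). Next, cut a walk from $x$ to $y$ at the steps by which it first enters $x_1, \ldots, x_d$. These steps occur in this order and are those of the geodesic, and the remaining pieces are closed walks. Hence $P(x,y) = P(x_0,x_0)\,c\,P(x_1,x_1) \cdots c\,P(x_d,x_d)$, the reverse inclusion being clear. Applying $\mu$ gives (\ref{geo}). The weights are computable by Lemma \ref{closed}.
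\end{proof}

We come to the cut and paste lemma. In view of (\ref{member}), it contains \cite[Lemma 4.2]{Sil}.

\begin{Lemma}
\label{cut}
One can compute $t \geq 2s$ and $p \geq 1$, with $t + p \leq 2s + 4^s$, such that lengthening by $p$ a segment of $u \in F$ of length at least $t$ never changes $u\theta\inv\mu$.
\end{Lemma}

\begin{proof}
There are $4^s$ pairs of relations on $Q$. So we can find $h \geq 0$ and $p \geq 1$ such that $h + p \leq 4^s$ and
\begin{equation}
\label{period}
(c\mu \cdot Z)^{h+p} = (c\mu \cdot Z)^h \quad\text{for both } c \in A.
\end{equation}
Let $t = 2s + h$, and take a segment of length $\ell \geq t$. Its {\em core} is what remains when $s$ edges are removed from each extremity. The core has $\ell - 2s \geq h$ edges, contains no marked vertex, and all its vertices have weight $Z$.

Lengthen the segment by inserting $p$ edges into the core. All vertices of the new core have weight $Z$. A vertex outside the core keeps its weight, because its distance to one end of the tree is unchanged, and its distance to the other end is at least $s$ both before and after.

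Let $x,y$ be marked vertices. The geodesic from $x$ to $y$ either misses the core or crosses all of it. So the only possible change in the product (\ref{geo}) is that a factor $(c\mu \cdot Z)^{\ell-2s}$ becomes $(c\mu \cdot Z)^{\ell-2s+p}$, and these are equal by (\ref{period}). Thus $P(x,y)\mu$ is unchanged. By (\ref{ends}), so is $u\theta\inv\mu$.
\end{proof}

\section{Deciding equality}

We can now prove the main theorem, which is \cite[Theorem 5.2]{Sil}.

\begin{Theorem}
\label{main}
There is an algorithm which, given $K,L \in \Rat(F)$, decides whether $K \subseteq L$, and hence also whether $K = L$.
\end{Theorem}

\begin{proof}
Let $\A$ be the disjoint union of the automata given for $K$ and $L$, and let $t,p$ be provided by Lemma \ref{cut}. By (\ref{member}), the relation $u\theta\inv\mu$ determines both whether $u \in K$ and whether $u \in L$. If $u \in K \setminus L$ has a segment of length at least $t+p$, then shortening that segment by $p$ gives another element of $K \setminus L$. Hence $K \setminus L$ is either empty or contains an element whose three segments are all shorter than $t+p$. There are finitely many such elements, and we can test each of them by Lemma \ref{dec}.
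\end{proof}

The same argument determines the complexity. For the lower bound we use the theorem of Stockmeyer and Meyer \cite{SM} that it is coNP-hard to decide whether a nondeterministic automaton over $\{a\}$ accepts all of $a^*$.

\begin{Corollary}
\label{conp}
The inclusion and equality problems for $\Rat(F)$ are {\rm coNP}-complete.
\end{Corollary}

\begin{proof}
If $K \not\subseteq L$, the preceding proof gives $u \in K \setminus L$ whose three lengths are below $2s+4^s$, and so have $O(s)$ binary digits. This certificate can be checked in polynomial time. Indeed, the recurrences of Lemma \ref{closed} give all the weights in polynomial time. All but at most $2s$ vertices of $\MT(u)$ lie in an interval where the weight is $Z$. So each product (\ref{geo}) consists of $O(s)$ known relations and one power of $c\mu \cdot Z$, which we compute by repeated squaring. Thus inclusion is in coNP, and so is equality.

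For hardness, note that $\theta$ is injective on $a^*$. So for $X \subseteq a^*$, each of the conditions $a^*\theta \subseteq X\theta$ and $a^*\theta = X\theta$ is equivalent to $X = a^*$.
\end{proof}

\section{Recognizable subsets}

A subset of $F$ is {\em recognizable} if it is a union of classes of a congruence of finite index. As a first application of Lemma \ref{cut}, we recover \cite[Theorem 6.3]{Sil}.

Let $L = L(\A)\theta$, and let $t,p$ be provided by Lemma \ref{cut}. For $u \in F$, put $\overline{u} = a^n$, where $t \leq n < t+p$ and $n \equiv u\pi \pmod p$.

\begin{Theorem}
\label{rec}
The following are equivalent:
\begin{itemize}
\item[\rm (i)] $L$ is recognizable;
\item[\rm (ii)] $u \in L \Leftrightarrow \overline{u} \in L$ whenever $\|u\| \geq 3t$;
\item[\rm (iii)] $u \in L \Leftrightarrow \overline{u} \in L$ whenever $3t \leq \|u\| < 3(t+p)$.
\end{itemize}
Since {\rm (iii)} is a finite test, recognizability is decidable in $\Rat(F)$.
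\end{Theorem}

\begin{proof}
(ii) $\Leftrightarrow$ (iii). If $\|u\| \geq 3(t+p)$, some segment has length at least $t+p$. Shortening it by $p$ changes neither $\overline{u}$ nor membership in $L$, and leaves at least $3t$ edges. So (iii) implies (ii) by induction. The converse is trivial.

(ii) $\Rightarrow$ (i). The elements $u$ with $\|u\| \geq 3t$ form an ideal with finite complement. Identify two of them when their values under $\pi$ agree modulo $p$. This defines a congruence of finite index, and $L$ is a union of its classes.

(i) $\Rightarrow$ (ii). Let $\psi$ be a homomorphism from $F$ onto a finite monoid, necessarily inverse, with $L = L\psi\psi\inv$. Choose a multiple $r \geq t$ of $p$ such that $e = a^r\psi$ is idempotent. Then $a^{-r}\psi = e\inv = e$. Being a power of each generator, $e$ is central, and $(aa\inv)\psi \cdot e = e = (a\inv a)\psi \cdot e$. Therefore $v\psi \cdot e$ depends only on $v\pi$ modulo $r$, for $v \in F$. If $\|v\| \geq r$, then $v = a^{v\lambda}a^{\|v\|}a^{v\pi - v\rho}$ has $a^r$ as a factor, and so $v\psi = v\psi \cdot e$. For such $v$, membership in $L$ thus depends only on $v\pi$ modulo $r$.

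Now let $\|u\| \geq 3t$. Obtain $v$ from $u$ by lengthening by $r$ a segment of length at least $t$, and take $n \geq r$ with $n \equiv v\pi \pmod r$. Then
$$u \in L \Leftrightarrow v \in L \Leftrightarrow a^n \in L \Leftrightarrow \overline{u} \in L,$$
where the first and last equivalences follow from Lemma \ref{cut}.
\end{proof}

\section{Rational submonoids}

Our second application is \cite[Theorem 7.3]{Sil}. The definitions give, for $u,v \in F$,
\begin{equation}
\label{prod}
(uv)\lambda = \min\{u\lambda,\, u\pi + v\lambda\}, \quad (uv)\pi = u\pi + v\pi, \quad (uv)\rho = \max\{u\rho,\, u\pi + v\rho\}.
\end{equation}
Write $\la i,j,k \ra$ for the element with $\pi \geq 0$ whose segments have lengths $i,j,k$, from left to right. Then $\la i,j,k \ra \la i,j',k \ra = \la i,j+j',k \ra$. So the elements with $\pi \geq 0$ and prescribed outer lengths form a copy of $(\N,+)$, and likewise for $\pi \leq 0$. This decomposition also appears in \cite[Section 4]{CMR}.

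\begin{Theorem}
\label{fg}
Every rational submonoid $M$ of $F$ has a finite generating set, which can be computed.
\end{Theorem}

\begin{proof}
Let $M = L(\A)\theta$, where $\A$ has $m$ states, and let $t,p$ be provided by Lemma \ref{cut}. Replacing $p$ by a multiple, we may assume that $p \geq 2$ and that $m!$ divides $p$. Let $b = (p+1)(t+p)$, and let $Y$ be the set of elements of $M$ whose two outer segments have length at most $b$. Then $Y$ is a finite union of semigroups which embed in $(\N,+)$, and every such semigroup is finitely generated. So $Y^*$ is finitely generated. To prove that $M = Y^*$, we show that
\begin{equation}
\label{claim}
\text{if $\la i,j,k \ra \in M$ and $k > b$, then $\la i,j,k \ra \in \la i,j,k_0 \ra Y^*$ for some $\la i,j,k_0 \ra \in M$ with $k_0 \leq b$.}
\end{equation}

Subtract $p$ repeatedly from each of $i,j,k$ until it is less than $t+p$, obtaining $i_0,j_0,k_0$. By Lemma \ref{cut}, both $\la i,j,k_0 \ra$ and $v = \la i_0,j_0,k_0 \ra$ lie in $M$. We have $k_0 \geq t \geq m$, and $k = k_0 + dp$ with $d > t+p > j_0$.

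Take a path of $\A$ from $I$ to $T$ whose label represents $v$, and factor the label as $w'w''$ with $w'\pi = v\rho$. Then $w'\pi \geq m$ and $w''\pi \leq -m$. Two of the states at which $w'$ first attains the values $0,1,\ldots,m$ coincide, so the path contains a loop within $w'$ with exponent sum in $\{1,\ldots,m\}$. Similarly, it contains a loop within $w''$ with exponent sum in $\{-1,\ldots,-m\}$. Both sums divide $p$.

If a loop with exponent sum $g$ is repeated $n$ extra times, each value of $\pi$ on a prefix of the new word is an old value plus one of $0,g,\ldots,ng$. Repeating the first loop, respectively the second, we therefore obtain $v_+,v_- \in M$ with
$$\begin{array}{lll}
v_+\pi = j_0 + (d-j_0)p, \quad & v_+\lambda \geq -i_0, & v_+\rho \leq v_+\pi + k_0,\\[2pt]
v_-\pi = j_0 - dp, & v_-\lambda \geq v_-\pi - i_0 - j_0, \quad & v_-\rho = j_0 + k_0.
\end{array}$$
The last equality holds because $w'$ is still a prefix. As $v_-\pi < 0 \leq v_+\pi$, these bounds show that $v_+$ and $v_-$ lie in $Y$, and so does $v$.

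Let $z = v^{p-2}v_+$. By (\ref{prod}), we have $z\pi = dp - j_0$, $z\lambda \geq -i_0$ and $z\rho \leq z\pi + k_0$. Hence $e = zv_- \in Y^*$ satisfies
$$e\pi = 0, \qquad e\lambda \geq -i_0 - j_0 \geq -i-j, \qquad e\rho = dp + k_0 = k.$$
Thus $\la i,j,k_0 \ra e = \la i,j,k \ra$, which proves (\ref{claim}).

Reversing words induces an anti-automorphism of $F$ sending $\la i,j,k \ra$ to $\la k,j,i \ra$. Exchanging $a$ and $a\inv$ induces an automorphism which swaps the outer lengths and changes the sign of $\pi$. The image of $M$ under either map is a submonoid given by an automaton with $m$ states, and membership in it is periodic with the same $t$ and $p$. So the same argument applies to these images. The first symmetry gives the analogue of (\ref{claim}) for the left segment, and the two statements together show that $Y^*$ contains every element of $M$ with $\pi \geq 0$. The second symmetry gives the elements with $\pi \leq 0$. Therefore $M = Y^*$.

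Finally, for $n = 0,1,2,\ldots$, compute $X_n = \{u \in M \mid \|u\| \leq n\}$ by Lemma \ref{dec}, and test whether $X_n^* = M$ by Theorem \ref{main}. Some test succeeds.
\end{proof}

\section{Open problems}

Formula (\ref{ends}) relies on a Munn tree having at most two leaves, and our results concern rank one only. We leave two questions:
\begin{itemize}
\item What is the complexity of the inclusion problem for rational subsets of free inverse monoids of higher rank? The question of its decidability was raised in \cite{Sil}.
\item Is there a criterion like Theorem \ref{rec} for recognizability in higher rank?
\end{itemize}

\end{document}
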